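# Values at negative integers of primitive $L$-functions, and the Fitting ideal and annihilators of the tame kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be an abelian extension of totally real number fields. We determine the Fitting ideal of the tame kernel $K_2(\mathcal O_E)$ over the integral group ring, including its 2-part and without inverting the ramified primes. It is generated by Stickelberger elements at $s=-1$ multiplied by Sinnott's local modules, provided that the auxiliary prime is allowed to ramify. We also show that the Stickelberger elements can be divided by a product of local ideals and still annihilate, which gives annihilators outside the Fitting ideal. Both results hold for every ring of $S$-integers, and they have versions for all even $K$-groups and for $E$ of any signature.

## I. Notation

Throughout, $F$ is a totally real number field of degree $d$, $E/F$ is a finite abelian extension with group $G$, and $k\ge1$ is an integer. The case of main interest is $k=1$ with $E$ totally real. We write $S_\infty$, $S_{\rm ram}$ and $S_p$ for the sets of infinite places of $F$, of finite primes ramified in $E$, and of primes above $p$. Fix a finite set $S\supseteq S_\infty$ of places of $F$. **It need not contain $S_{\rm ram}$.** The ring of $S$-integers of $E$ is $\mathcal O_E^S$, so that $\mathcal O_E^{S_\infty}=\mathcal O_E$.

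For a finite prime $v$ of $F$, let $I_v\subseteq G$ be the inertia group and let $\sigma_v\in G$ be a fixed lift of the Frobenius. Put $\nu_v=\sum_{\sigma\in I_v}\sigma$ and $e_v=\nu_v/|I_v|$. The elements
$$\varepsilon_v=1-\mathrm Nv^{k}\sigma_v^{-1}e_v,\qquad \delta_v=1-\mathrm Nv^{k+1}\sigma_v^{-1}e_v,\qquad \eta_v=1-\mathrm Nv^{k+1}\sigma_v^{-1}$$
are units of $\mathbb Q[G]$. Following Sinnott [Si], we set
$$U_v=\mathbb Z[G]\nu_v+\mathbb Z[G]\varepsilon_v .$$
If $v$ is unramified, then $U_v=\mathbb Z[G]$ and $\delta_v=\eta_v$.

For a character $\chi$ of $G$ with idempotent $e_\chi$, let $L^S(s,\chi)$ be the primitive Artin $L$-function with the Euler factors in $S$, and no others, deleted. By the theorem of Siegel and Klingen,
$$\theta^S=\sum_\chi L^S(-k,\overline\chi)e_\chi$$
lies in $\mathbb Q[G]$. For $v\notin S$ we have $\theta^{S\cup\{v\}}=\varepsilon_v\theta^S$.

For $v\in S_\infty$ let $j_v\in G$ be the complex conjugation at $v$, and put
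$$e=\prod_{v\in S_\infty}\frac{1+(-1)^{k+1}j_v}{2}.$$
By the functional equation, $\theta^S$ lies in $e\mathbb Q[G]$ and is a unit of that ring. There is nothing to prove if $e=0$, so we assume $e\ne0$. Then $k$ is odd or $E$ is totally complex.

Let $2^b$ be the order of the subgroup generated by the $j_v$. Let $a=d$ if $k\equiv3\pmod 4$, and otherwise let $a$ be the number of $v\in S_\infty$ with $j_v\neq1$. Then $b\le a$ and $2^be\in\mathbb Z[G]$. *For $k=1$ and $E$ totally real we have $e=1$ and $a=b=0$.*

Let $w$ be the order of the cyclic group $W=H^0(E,\mathbb Q/\mathbb Z(k+1))$, and let $J\subseteq\mathbb Z[G]$ be the annihilator of $W$. For any prime $\mathfrak q\notin S$, let $c_{\mathfrak q}$ be the largest power of its residue characteristic that divides $w|I_{\mathfrak q}|$, and define
$$\alpha^S(\mathfrak q)=c_{\mathfrak q}\,(\mathrm N\mathfrak q^{k+1}e_{\mathfrak q}-\sigma_{\mathfrak q})\,\theta^S=-\sigma_{\mathfrak q}c_{\mathfrak q}\delta_{\mathfrak q}\theta^S .$$
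When $S\supseteq S_{\rm ram}$ and $\mathfrak q\nmid w$, this is the usual integralized Stickelberger element, written $\alpha^S_{E/F}(\mathfrak q,k)$ in [SS]. Our Stickelberger ideal is
$$\mathfrak S^S=\sum_{\mathfrak q\notin S}\ \alpha^S(\mathfrak q)\prod_{v\notin S\cup\{\mathfrak q\}}U_v .$$

When a prime number $p$ has been fixed, we put $R=\mathbb Z_p[G]$ and $\overline R=eR$. We then let $\kappa$ be the $p$-adic cyclotomic character and define
$$\rho:\operatorname{Gal}(\overline F/F)\to R^\times,\qquad \rho(g)=\kappa(g)^{k+1}(g|_E)^{-1}.$$
Fitting ideals are always initial Fitting ideals.

**Proposition 1.1.** *Fix a prime number $p$.*

*a. (cf. [Co, Lemma 2.3]) The ideal $JR$ is generated by the elements $\rho(g)-1$. It is also generated by the $\delta_{\mathfrak q}$ with $\mathfrak q$ outside any given finite set containing $S_{\rm ram}\cup S_p$.*

*b. If $v\nmid p$, then $U_vR=R\nu_v+R\delta_v$.*

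*c. If $v\mid p$, then $U_vR=\varepsilon_vR$ and $c_v\delta_v\in\varepsilon_vJR$.*

*Proof.* a. The ideal generated by the $\rho(g)-1$ lies in $JR$. Taking $g$ to fix $E$ shows that it contains $w$. Modulo this ideal each element of $G$ is congruent to a $p$-adic integer, so its index is at most $|\mathbb Z_p/w\mathbb Z_p|=[R:JR]$. The second assertion follows from Chebotarev's theorem, since $\delta_{\mathfrak q}=1-\rho(\mathrm{Frob}_{\mathfrak q})$.

b. By local class field theory the $p$-part of $|I_v|$ divides $\mathrm Nv-1$. Hence $\varepsilon_v-\delta_v=\mathrm Nv^k(\mathrm Nv-1)\sigma_v^{-1}e_v$ lies in $R\nu_v$.

c. Here $u=1-\mathrm Nv^k\sigma_v^{-1}$ is a unit of $R$, and $\nu_v=u^{-1}\nu_v\varepsilon_v$. Also $\delta_v/\varepsilon_v=1-e_v+e_v\eta_vu^{-1}$ lies in $|I_v|^{-1}R$, and $w\in J$. ∎

It follows that the unramified $\mathfrak q$ together contribute $J\theta^S\prod_{v\notin S}U_v$ to $\mathfrak S^S$. Thus $\mathfrak S^S$ is this module plus one further term for each ramified prime outside $S$.

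Now let $\Sigma$ be any finite set containing $S\cup S_{\rm ram}\cup S_p$, and put $T=\Sigma\setminus(S\cup S_p)$. The proposition gives
$$\mathfrak S^SR=\theta^{S\cup S_p}\Bigl(J\prod_{v\in T}(\nu_v,\delta_v)+\sum_{u\in T}\delta_u\prod_{v\in T\setminus\{u\}}(\nu_v,\delta_v)\Bigr),\tag{1}$$
where $(\nu_v,\delta_v)=R\nu_v+R\delta_v$. Indeed, the primes $\mathfrak q\notin\Sigma$ produce the first term, the primes $\mathfrak q\in T$ produce the sum, and the contribution of a prime $\mathfrak q\mid p$ lies in the first term.

## II. Earlier Results on Annihilation of $K$-groups

Suppose for the moment that $S\supseteq S_{\rm ram}$. The conjecture that grew out of the work of Coates and Sinnott [CS] asserts that $J\theta^S$ annihilates $K_{2k}(\mathcal O_E^S)$.

Sands and Simons [SS] treat $k=1$ for totally real multiquadratic extensions. They show that $\alpha^S(\mathfrak q)$ kills the odd part of $K_2(\mathcal O_E^S)$. Assuming the Birch–Tate conjecture, they show that $2\alpha^S(\mathfrak q)$ kills the whole group, and that the factor 2 can be dropped outside an exceptional case. Sands [Sa1], [Sa2] went on to compare $J\theta^S$ with the Fitting ideal.

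At odd primes the Fitting ideal was found for general abelian extensions by Burns and Greither [BG] and Greither and Popescu [GP] under hypotheses on $\mu$-invariants, and unconditionally by Johnston and Nickel [JN]. Chen has recently supplied the prime 2. His proof uses Kurihara's 2-adic equivariant main conjecture, which rests on [DK] and [DKSW].

**Theorem 2.1 (Chen [Ch, Theorem 4.2]).** *If $S\supseteq S_{\rm ram}$, then*
$$2^ae\operatorname{Fitt}_{\mathbb Z[G]}K_{2k}(\mathcal O_E^S)=J\theta^S .$$

This theorem is the only link between $L$-values and $K$-groups that we shall quote. It leaves two questions open.

The first is to find the Fitting ideal of $K_2(\mathcal O_E)$ itself. Inverting the ramified primes enlarges the $K$-group and multiplies $\theta^S$ by Euler factors, and the Fitting ideal of a submodule cannot be read off from that of the larger module. For $F=\mathbb Q$ there are results at odd primes, under various restrictions, in [CØ], [Ku] and [BG].

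The closest work over a general base is that of Greither, Kataoka and Kurihara [GKK]. For odd $p$ and $\mu=0$ they treat the $p$-ramified Iwasawa module, which governs the *dual* of our group. They introduce the modified Euler factors $\delta_v$ at ramified primes and obtain a product of Sinnott modules in the non-trivial character components. In the remaining component, which corresponds to $W$, their answer is a shifted Fitting ideal that they make explicit in special cases.

For minus class groups, formulas of Sinnott type at odd primes appear in [Ku], [Gr], [DK], [AK] and [PY]. Over a general base field these omit the component of the roots of unity, pass to a ray class group, or restrict the ramification. In our problem $w$ is always even, and when $G$ is a 2-group the component of $W$ is the entire 2-part.

The second question is whether $L$-values give annihilators outside the Fitting ideal. The proof in [SS] suggests that they do, since it exploits the fact that a group of large 2-rank is killed by much less than its order. Greither and Kučera [GK] obtained annihilators beyond the Stickelberger ideal for minus class groups of certain abelian fields.

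## III. The Structure of $K_{2k}(\mathcal O_E^S)$

Fix $p$, and let $\Sigma$ and $T$ be as in (1). Let $\Gamma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$, and let $\Gamma_v$ be the absolute Galois group of $F_v$. These groups act on every $R$-module through $\rho$. By Shapiro's lemma,
$$H^i(\Gamma,R)=H^i_{\text{ét}}(\mathcal O_E^\Sigma,\mathbb Z_p(k+1)),\qquad H^i(\Gamma_v,R)=\bigoplus_{\mathfrak P\mid v}H^i(E_{\mathfrak P},\mathbb Z_p(k+1))$$
as $R$-modules.

Put $H_S=H^2_{\text{ét}}(\mathcal O_E^S[1/p],\mathbb Z_p(k+1))$. Since $H^0(\mathbb F,\mathbb Z_p(k))=0$ for a finite field $\mathbb F$ of characteristic different from $p$, the localization sequence identifies $H_S$ with the kernel of $H^2(\Gamma,R)\to\bigoplus_{v\in T}H^2(\Gamma_v,R)$. Its positive part is
$$H_S^+=\ker\Bigl(H^2(\Gamma,R)\to\bigoplus_{v\in T\cup S_\infty}H^2(\Gamma_v,R)\Bigr).$$

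**Theorem 3.1 (Tate, Rost–Voevodsky, Rognes–Weibel; see [RW] and [We, VI.8–9]).** *The finite $R$-module $K_{2k}(\mathcal O_E^S)\otimes\mathbb Z_p$ is naturally isomorphic to $H_S$ if $p$ is odd, or $E$ is totally complex, or $k\equiv1\pmod4$. It is naturally isomorphic to $H_S^+$ if $k\equiv3\pmod 4$.*

**Theorem 3.2 (Poitou–Tate; see [Mi, I.4.10 and I.4.16]).** *Let $S_\infty\subseteq V\subseteq\Sigma\setminus S_p$, and let $M$ be a finitely generated $R$-module. The map $H^i(\Gamma,M)\to\bigoplus_{v\in V}H^i(\Gamma_v,M)$ is surjective for $i=2$ and bijective for $i\ge3$.*

The reference treats finite $M$. The cohomology groups are then finite, so the general case follows by passing to the inverse limit.

**Corollary 3.3.** *For $v\in S_\infty$ we have $H^1(\Gamma_v,R)=0$. There is an exact sequence*
$$0\to H_S^+\to K_{2k}(\mathcal O_E^S)\otimes\mathbb Z_p\to(R/2R)^{d-a}\to0,$$
*and the Fitting ideal of its middle term is $2^{d-a}\operatorname{Fitt}_R H_S^+$.*

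*Proof.* If $j_v\ne1$, then $R$ is an induced $\Gamma_v$-module. If $j_v=1$, then $k$ is odd and $\Gamma_v$ acts trivially, so $H^1(\Gamma_v,R)=0$ and $H^2(\Gamma_v,R)=R/2R$. The sequence now follows from Theorems 3.1 and 3.2 and the definition of $a$.

If $A$ is a presentation matrix of $H_S^+$, then the middle term is presented by $\left(\begin{smallmatrix}A&*\\0&2\cdot 1_{d-a}\end{smallmatrix}\right)$. A non-zero maximal minor must use the last $d-a$ columns, which gives the last assertion. ∎

## IV. Statements of Results

For an ideal $\mathfrak a$ of finite index in $\mathbb Z[G]$, put
$$\mathfrak a^{-1}=\{x\in e\mathbb Q[G]:x\mathfrak a\subseteq e\mathbb Z[G]\}.$$

**Theorem 4.1.** *For every finite set $S\supseteq S_\infty$,*
$$2^ae\operatorname{Fitt}_{\mathbb Z[G]}K_{2k}(\mathcal O_E^S)=\mathfrak S^S .$$
*In particular, if $E$ is totally real and $k=1$, then*
$$\operatorname{Fitt}_{\mathbb Z[G]}K_2(\mathcal O_E)=\sum_{\mathfrak q}\alpha^{S_\infty}(\mathfrak q)\prod_{v\ne\mathfrak q}U_v ,$$
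*where $\mathfrak q$ and $v$ run over all finite primes of $F$.*

**Theorem 4.2.** *Suppose that $\mathfrak q\notin S$ and $S\cup\{\mathfrak q\}\supseteq S_{\rm ram}$. Let $N$ be any $\mathbb Z[G]$-submodule of $K_{2k}(\mathcal O_E^S)$. Then*
$$2^{b-a}\,\alpha^S(\mathfrak q)\cdot\operatorname{Fitt}_{\mathbb Z[G]}\bigl(K_{2k}(\mathcal O_E^S)/N\bigr)^{-1}$$
*is contained in $\mathbb Z[G]$ and annihilates $N$.*

We make the second theorem explicit for $K_2$. Let $E$ be totally real and $k=1$. For $v\in S_\infty$ put $\mathfrak a_v=2\mathbb Z[G]$. For finite $v$, let $\mathfrak a_v$ be the ideal generated by $\sigma_v-\mathrm Nv$ and the elements $\sigma-1$ with $\sigma\in I_v$.

**Corollary 4.3.** *Let $E$ be totally real, $k=1$, $S\supseteq S_\infty$ arbitrary and $\mathfrak q\notin S$. Put $S'=(S\cup S_{\rm ram})\setminus\{\mathfrak q\}$ and*
$$\mathfrak f=\sum_{u\in S}\ \prod_{v\in S'\setminus\{u\}}\mathfrak a_v .$$

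*a. The module $\alpha^{S'}(\mathfrak q)\,\mathfrak f^{-1}$ is contained in $\mathbb Z[G]$ and annihilates $K_2(\mathcal O_E^S)$.*

*b. The same is true of $2^{1-d}\mathfrak S^S$.*

*c. Suppose that $E/F$ is multiquadratic of degree $2^m$, that $S\supseteq S_{\rm ram}$, and that $S$ contains $r$ finite primes of odd norm. Then*
$$\alpha^S(\mathfrak q)\big/2^{\,d-1+\max(0,\,r-m)}$$
*lies in $\mathbb Z[G]$ and annihilates $K_2(\mathcal O_E^S)$.*

Part c is the setting of [SS, Theorem 4.1].

**Remark 4.4.** The ramified $\mathfrak q$ cannot be omitted from Theorem 4.1. The direct analogue $J\theta^S\prod U_v$ of the Sinnott–Kurihara ideal is already too small for $\mathbb Q(\sqrt5)/\mathbb Q$ (Example 9.1). The Fitting ideal can in turn have arbitrarily large index in the ideal of annihilators given by Corollary 4.3a, even over $\mathbb Q$ (Example 9.3).

**Remark 4.5.** For a single element, Theorem 4.2 loses at most the factor $J$. Let $E$ be totally real, $k=1$, $S\supseteq S_{\rm ram}$ and $y\in K_2(\mathcal O_E^S)$. Let $\mathfrak F$ be the Fitting ideal of $K_2(\mathcal O_E^S)/\mathbb Z[G]y$. Then $\operatorname{Ann}(y)\,\mathfrak F\subseteq\operatorname{Fitt}K_2(\mathcal O_E^S)=J\theta^S$, and therefore
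$$J\theta^S\mathfrak F^{-1}\subseteq\operatorname{Ann}(y)\subseteq\theta^S\mathfrak F^{-1}.$$

**Remark 4.6.** We do not determine the full annihilator of $K_2(\mathcal O_E^S)$. Example 9.4 shows that its $p$-part is not determined by the ideals $\theta^SR$, $JR$ and $\mathfrak a_vR$. Nor do we describe the projection of the Fitting ideal by $1-e$, where the $L$-values vanish.

## V. Complexes and Their Determinants

We keep the notation of Section III, and let $\Lambda$ be $R$ or $\overline R$. A perfect complex $D$ of $\Lambda$-modules with finite cohomology has a determinant $\mathfrak d(D)$, which is an invertible fractional ideal of $\Lambda$ [KM]. It is multiplicative in exact triangles and commutes with change of rings.

We normalize it as follows. Suppose that $D$ is
$$\Lambda^r\xrightarrow{\,f\,}\Lambda^{r+n}\xrightarrow{\,g\,}\Lambda^n\tag{2}$$
in degrees $0,1,2$, and that $s$ is a section of $g$ over $\Lambda\otimes\mathbb Q$. Then $\mathfrak d(D)=\det(f\,|\,s)^{-1}\Lambda$. For $r=0$ this is $\det(g)\Lambda$.

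Since $\Lambda$ is a product of local rings, every perfect complex of Tor-amplitude in $[0,2]$ with finite cohomology is represented by a complex (2). The next lemma is a form of the Hilbert–Burch theorem; compare [BG, Lemma 5].

**Lemma 5.1.** *Let $D$ be as in (2), with finite cohomology. Let $Y$ be a finite $\Lambda$-module such that $H^0(D\otimes^{\mathbb L}M)\cong\operatorname{Hom}_\Lambda(Y,M)$, naturally in the finite $\Lambda$-module $M$. Then*
$$\operatorname{Fitt}_\Lambda H^2(D)=\mathfrak d(D)\operatorname{Fitt}_\Lambda Y .$$
*If $Y=0$, then $H^2(D)$ is presented by a square matrix whose determinant generates $\mathfrak d(D)$.*

*Proof.* The cokernel of the transpose $f^t$ is finite and represents the functor $M\mapsto\ker(f\otimes M)$. Hence it is isomorphic to $Y$, and $\operatorname{Fitt}Y$ is generated by the maximal minors of $f$.

The last $n$ rows of $(f\,|\,s)^{-1}$ form the matrix $g$. By Jacobi's identity, each maximal minor of $g$ is $\pm\det(f\,|\,s)^{-1}$ times the complementary minor of $f$. This proves the formula. If $Y=0$, then $f$ is a split injection, and we may take $r=0$. ∎

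Write $C(\cdot,M)$ for the complex of continuous cochains. The unramified local condition at a ramified prime need not be a perfect complex, so we replace it by one that is.

For $v\in T$ and a finitely generated $R$-module $M$, let $M'$ be $M$ with the *unramified* action of $\Gamma_v$ in which Frobenius acts by $\mathrm Nv^{k+1}\sigma_v^{-1}$. Let $L_v(M)$ be the cochain complex of the unramified quotient $\widehat{\mathbb Z}$ of $\Gamma_v$ with values in $M'$. It is quasi-isomorphic to $M\xrightarrow{\eta_v}M$ in degrees $0,1$. Multiplication by $\nu_v$ is a $\Gamma_v$-equivariant map $M'\to M$, and with inflation it gives a map $L_v(M)\to C(\Gamma_v,M)$.

For $v\in S_\infty$ the group $\Gamma_v$ acts trivially on every $\overline R$-module $M$. For such $M$ we let $L_v(M)$ be $M$ in degree $0$, mapped to $C(\Gamma_v,M)$ as the group of $0$-cocycles.

For $S_\infty\subseteq V\subseteq S_\infty\cup T$ and $X\subseteq V$, define
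$$D(V,X;M)=\operatorname{Cone}\Bigl(C(\Gamma,M)\oplus\bigoplus_{v\in X}L_v(M)\longrightarrow\bigoplus_{v\in V}C(\Gamma_v,M)\Bigr)[-1].$$
The map is restriction minus the maps just described. Whenever $X$ meets $S_\infty$, it is understood that $\Lambda=\overline R$ and that $M$ is an $\overline R$-module.

**Lemma 5.2.** *The complex $D(V,X;\Lambda)$ is perfect of Tor-amplitude in $[0,2]$. For finitely generated $\Lambda$-modules $M$ there is a natural isomorphism $D(V,X;\Lambda)\otimes^{\mathbb L}M\cong D(V,X;M)$.*

*Proof.* This is the standard argument; compare [FK, 1.6.5]. Both assertions hold for each $L_v$, so we may take $X=\emptyset$. The functor $M\mapsto D(V,\emptyset;M)$ is exact and $\Lambda$-linear. Its cohomology is finitely generated, vanishes in degree $0$ because $V\neq\emptyset$, and vanishes in degrees $\ge3$ by Theorem 3.2.

As this bound is independent of $M$, applying the functor to a free resolution of $M$ gives the stated isomorphism. The Tor-amplitude therefore lies in $[1,2]$, and the complex is perfect. ∎

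**Lemma 5.3.** *Let $v\in T$. The complex $C(\Gamma_v,\Lambda)$ is perfect with finite cohomology, and its determinant is $\varepsilon_v\delta_v^{-1}\Lambda$. The map $H^1(L_v(R))\to H^1(\Gamma_v,R)$ is surjective.*

*Proof.* Let $e'$ be the idempotent of the prime-to-$p$ part of $I_v$. On $(1-e')\Lambda$ the cohomology vanishes and $\varepsilon_v=\delta_v=1$. On $e'\Lambda$ we may replace $\Gamma_v$ by its quotient $\mathbb Z_p\rtimes\widehat{\mathbb Z}$, with generators $\tau,\varphi$ and relation $\varphi\tau\varphi^{-1}=\tau^{\mathrm Nv}$. We choose $\varphi$ to act as $\mathrm Nv^{k+1}\sigma_v^{-1}$.

The cohomology of $\mathbb Z_p$ is computed by $e'\Lambda\xrightarrow{\tau-1}e'\Lambda$. Frobenius acts on this complex by $\varphi$ in degree $0$ and by $\varphi\,(1+\tau+\dots+\tau^{\mathrm Nv-1})^{-1}$ in degree $1$. The complex $C(\Gamma_v,e'\Lambda)$ is quasi-isomorphic to the shifted cone of $1$ minus this action [Ne, §7.2].

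The order of $\tau$ on $e'\Lambda$ divides $\mathrm Nv-1$, so
$$1+\tau+\dots+\tau^{\mathrm Nv-1}=(1-e_v)+\mathrm Nv\,e_v .$$
The determinant is therefore generated by
$$\frac{1-\varphi(1-e_v+\mathrm Nv^{-1}e_v)}{1-\varphi}=\frac{\varepsilon_v}{\delta_v}.$$
The numerator and denominator on the left are non-zero-divisors, so the cohomology is finite.

Now let $\Lambda=R$. The first cohomology of inertia is the torsion-free module $\mathbb Z_p[G/I_v]$. Frobenius acts on it by $\mathrm Nv^k\sigma_v^{-1}$ and has no non-zero fixed vector. Hence $H^1(\Gamma_v,R)=H^1(\widehat{\mathbb Z},R^{I_v})$. The map $\nu_v:R\to R^{I_v}$ is onto and $\widehat{\mathbb Z}$ has cohomological dimension one, so the surjectivity follows. ∎

From now on $V=S_\infty\cup T$. For $X\subseteq T$ we abbreviate
$$P_X=H^2(D(V,X;R)),\qquad \overline D_X=D(V,X\cup S_\infty;\overline R).$$
We also put $\overline D^{\,\Sigma}=D(S_\infty,S_\infty;\overline R)$. This is the complex $\overline D_T$ in the special case $S=\Sigma$, where $T$ is empty.

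**Proposition 5.4.** *Let $X\subseteq T$.*

*a. We have $P_T=H_S^+$, and the natural map $P_X\to P_T$ is surjective.*

*b. We have $H^2(\overline D_X)\cong P_X\otimes_R\overline R$.*

*c. The cohomology of $\overline D_X$ is finite, and*
$$\mathfrak d(\overline D_X)=\mathfrak d(\overline D^{\,\Sigma})\prod_{v\in T}\delta_v\varepsilon_v^{-1}\prod_{v\in X}\eta_v^{-1}.$$

*d. For a finite $\overline R$-module $M$, the group $H^0(\overline D_X\otimes^{\mathbb L}M)$ consists of the tuples $(m,(m_v)_{v\in X})$ of elements of $M$ such that*
$$Jm=0,\qquad \eta_vm_v=0\ \text{ and }\ m=\nu_vm_v\ \ (v\in X),\qquad m=0\ \text{ if }X\ne T.$$

*Proof.* a. The map $\bigoplus_{v\in T}H^1(L_v(R))\to\bigoplus_{v\in V}H^1(\Gamma_v,R)$ is onto, by Lemma 5.3 and Corollary 3.3. Also $H^2(L_v(R))=0$. The long exact sequence of the cone therefore gives $P_T=H_S^+$. The surjectivity comes from the triangle
$$D(V,X;R)\to D(V,T;R)\to\bigoplus_{v\in T\setminus X}L_v(R).$$

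b. By Lemma 5.2, the top cohomology group $H^2(D(V,X;\overline R))$ is $P_X\otimes\overline R$. Adjoining the complexes $L_v$ for $v\in S_\infty$ does not change $H^2$, since they lie in degree $0$.

c. For $v\in S_\infty$ the map $L_v(\overline R)\to C(\Gamma_v,\overline R)$ is a quasi-isomorphism after tensoring with $\mathbb Q$. So $\overline D^{\,\Sigma}\otimes\mathbb Q$ computes $H^i(\Gamma,\overline R)\otimes\mathbb Q$. This vanishes for $i=0$ because $\kappa$ has infinite order, and for $i=2$ by Theorem 3.1. It then vanishes for $i=1$ by Tate's Euler characteristic formula, since all complex conjugations act trivially on $\overline R$.

The complex $\overline D_X$ is built by exact triangles from $\overline D^{\,\Sigma}$, the $C(\Gamma_v,\overline R)[-1]$ for $v\in T$, and the $L_v(\overline R)$ for $v\in X$. Now use Lemma 5.3 and $\mathfrak d(L_v(\overline R))=\eta_v^{-1}\overline R$.

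d. By Lemma 5.2, the group is the kernel of
$$H^0(\Gamma,M)\oplus\bigoplus_{v\in X\cup S_\infty}H^0(L_v(M))\to\bigoplus_{v\in V}H^0(\Gamma_v,M).$$
By Proposition 1.1a, $H^0(\Gamma,M)$ is the submodule killed by $J$. A place $v\in S_\infty$ contributes a component equal to $m$ and no condition. A prime $v\in X$ imposes $m=\nu_vm_v$, and a prime $v\in T\setminus X$ imposes $m=0$. ∎

## VI. A Formula for $\theta^\Sigma$

Theorem 2.1 identifies the product $J\,\mathfrak d(\overline D^{\,\Sigma})$. We need the determinant itself, and $J$ cannot simply be cancelled because it is usually not invertible. We cancel it by applying the theorem to a larger field.

Choose a prime number $\ell\ne p$ that is unramified in $E/\mathbb Q$ and satisfies $\ell\equiv1\pmod{2w}$. From now on we take $\Sigma$ large enough to contain the primes above $\ell$.

**Proposition 6.1.** *We have $\mathfrak d(\overline D^{\,\Sigma})=2^{-d}\theta^\Sigma\overline R$.*

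*Proof.* Let $E'$ be the composite of $E$ with the subfield of degree $w$ of $\mathbb Q(\mu_\ell)$. That subfield is real and totally ramified at $\ell$. Hence $\operatorname{Gal}(E'/F)=G\times H$, where $H=\operatorname{Gal}(E'/E)$ has order $w$, and all complex conjugations lie in $G$. Marking the objects attached to $E'/F$ with a prime, we have $\overline R'=\overline R[H]$.

Since $E'/E$ is totally ramified above $\ell$, it is linearly disjoint from $E(\mu_{p^\infty})$. So $W'$ and $W$ have the same $p$-part, and $J'\overline R'$ contains $w$ and every $h-1$ with $h\in H$.

Apply Proposition 5.4 and Lemma 5.1 to $E'/F$ with $S=\Sigma$. Here $Y=\overline R'/J'\overline R'$, so
$$e\operatorname{Fitt}_{R'}H'^{\,+}_\Sigma=J'\,\mathfrak d(\overline D'^{\,\Sigma}).$$
By Corollary 3.3 and Theorem 2.1, the left side is $2^{-d}J'\theta'^{\,\Sigma}\overline R'$. Thus a generator $u$ of the fractional ideal $2^d(\theta'^{\,\Sigma})^{-1}\mathfrak d(\overline D'^{\,\Sigma})$ satisfies $uJ'\overline R'=J'\overline R'$.

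Write $u=\sum_{h\in H}u_hh$ with $u_h\in\overline R\otimes\mathbb Q$. Since $(h-1)u\in\overline R[H]$ for all $h$, the $u_h$ are all congruent modulo $\overline R$. Since $wu\in\overline R[H]$, we have $wu_1\in\overline R$. The image of $u$ in $\overline R\otimes\mathbb Q$ is therefore
$$\sum_{h\in H}u_h\equiv wu_1\equiv0\pmod{\overline R}.$$
The same argument applies to $u^{-1}$, so the image of $u$ is a unit of $\overline R$.

Finally, the projection $\overline R'\to\overline R$ takes $\theta'^{\,\Sigma}$ to $\theta^\Sigma$. By Lemma 5.2 it takes $\mathfrak d(\overline D'^{\,\Sigma})$ to $\mathfrak d(\overline D^{\,\Sigma})$. ∎

Because $\theta^\Sigma=\theta^{S\cup S_p}\prod_{v\in T}\varepsilon_v$, Proposition 5.4c now reads
$$\mathfrak d(\overline D_X)=2^{-d}\,\theta^{S\cup S_p}\prod_{v\in T}\delta_v\prod_{v\in X}\eta_v^{-1}\cdot\overline R.\tag{3}$$

## VII. Fitting Ideals of $K$-groups

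We prove Theorem 4.1 by applying Lemma 5.1 to $\overline D_T$. By Proposition 5.4d, we may take $Y$ to be the $\overline R$-module with generators $y$ and $y_v$ $(v\in T)$ and relations
$$Jy=0,\qquad \eta_vy_v=0,\qquad y-\nu_vy_v=0 .$$
It is finite because $J$ and the ideals $\eta_v\overline R$ have finite index.

**Lemma 7.1.** *We have*
$$\operatorname{Fitt}_{\overline R}Y=J\prod_{v\in T}(\nu_v,\eta_v)+\sum_{u\in T}\eta_u\prod_{v\in T\setminus\{u\}}(\nu_v,\eta_v).$$

*Proof.* A maximal minor is given by a choice of $|T|+1$ relations. The generator $y_v$ occurs only in the two relations indexed by $v$, so a non-zero minor uses at least one of these for every $v$. Exactly one further relation is then chosen.

Suppose that it is $jy=0$ with $j\in J$. Then the minor is $\pm j\prod_v x_v$, where $x_v$ is $\eta_v$ or $\nu_v$ according to the relation chosen at $v$.

Otherwise both relations are chosen at some $u\in T$. They involve only $y$ and $y_u$, and their $2\times2$ determinant is $\pm\eta_u$. The minor is then $\pm\eta_u\prod_{v\ne u}x_v$. ∎

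*Proof of Theorem 4.1.* Since $\nu_v\delta_v=\nu_v\eta_v$, we have
$$\delta_v\eta_v^{-1}(\nu_v,\eta_v)=(\nu_v,\delta_v).$$
By Proposition 5.4, $H^2(\overline D_T)=H_S^+\otimes\overline R$, whose Fitting ideal is $e\operatorname{Fitt}_RH_S^+$. Lemma 5.1, formula (3) and Lemma 7.1 therefore give
$$e\operatorname{Fitt}_RH_S^+=2^{-d}\theta^{S\cup S_p}\Bigl(J\prod_{v\in T}(\nu_v,\delta_v)+\sum_{u\in T}\delta_u\prod_{v\in T\setminus\{u\}}(\nu_v,\delta_v)\Bigr).$$
In view of (1), this says that
$$e\operatorname{Fitt}_RH_S^+=2^{-d}\,\mathfrak S^SR.\tag{4}$$
Corollary 3.3 now shows that the two sides of Theorem 4.1 agree after tensoring with $\mathbb Z_p$. They are finitely generated subgroups of $\mathbb Q[G]$ and $p$ was arbitrary, so they are equal. ∎

## VIII. Proof of the Annihilation Theorem

The following lemma takes the place of the comparison of orders and 2-ranks in [SS].

**Lemma 8.1.** *Let $Q$ be the cokernel of a square matrix $h$ over $\overline R$, and let $Q_0$ be a submodule. If $x\in\overline R\otimes\mathbb Q$ satisfies $x\operatorname{Fitt}(Q/Q_0)\subseteq\overline R$, then $x\det h$ lies in $\overline R$ and annihilates $Q_0$.*

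*Proof.* Let the column vector $z$ represent an element of $Q_0$. By Cramer's rule, $\det h$ and the entries of $\operatorname{adj}(h)z$ are, up to sign, the maximal minors of $(h\,|\,z)$. Hence they lie in $\operatorname{Fitt}(Q/Q_0)$. So $x\det h$ and $x\operatorname{adj}(h)z$ are integral, and
$$(x\det h)\,z=h\bigl(x\operatorname{adj}(h)z\bigr)$$
lies in the image of $h$. ∎

*Proof of Theorem 4.2.* Fix $p$ and put $K=K_{2k}(\mathcal O_E^S)\otimes\mathbb Z_p$. Let $N$ be an $R$-submodule of $K$, and let $x\in\overline R\otimes\mathbb Q$ satisfy $x\operatorname{Fitt}_R(K/N)\subseteq\overline R$. It suffices to show that $2^{b-a}\alpha^S(\mathfrak q)x$ lies in $R$ and annihilates $N$.

Suppose first that $\mathfrak q\mid p$. Adding $\mathfrak q$ to $S$ does not change $K$. By Proposition 1.1, $\alpha^S(\mathfrak q)$ is an $R$-linear combination of elements $\alpha^{S\cup\{\mathfrak q\}}(\mathfrak q')$ with $\mathfrak q'\nmid p$. We may therefore assume that $\mathfrak q\nmid p$, and we enlarge $\Sigma$ so that $\mathfrak q\in T$.

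Put $X=T\setminus\{\mathfrak q\}$. Every $v\in X$ is unramified, so $\nu_v=1$ and $\delta_v=\eta_v$. By Proposition 5.4d, $H^0(\overline D_X\otimes^{\mathbb L}M)=0$ for all finite $M$. The primes in $S_p\setminus S$ are also unramified, so their Euler factors are units of $R$. Formula (3) thus becomes
$$\mathfrak d(\overline D_X)=2^{-d}\alpha^S(\mathfrak q)\overline R .$$
By Lemma 5.1 and Proposition 5.4b, $P_X\otimes\overline R$ has a square presentation with determinant $2^{-d}\alpha^S(\mathfrak q)$. By Proposition 5.4a, $P_X$ maps onto $H_S^+$.

We next account for the real places, using the sequence of Corollary 3.3. Choose $y_1,\dots,y_{d-a}\in K$ lifting the standard generators of $(R/2R)^{d-a}$, and choose $z_i\in P_X$ mapping to $2y_i\in H_S^+$. Let $P$ be obtained from $P_X$ by adjoining generators $\tilde y_i$ with relations $2\tilde y_i=z_i$. Then $P$ maps onto $K$, and $Q=P\otimes\overline R$ has a block triangular square presentation with determinant
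$$2^{d-a}\cdot2^{-d}\alpha^S(\mathfrak q)=2^{-a}\alpha^S(\mathfrak q).$$

Let $\widetilde N\subseteq P$ be the inverse image of $N$, and let $Q_0$ be its image in $Q$. Then $Q/Q_0=(K/N)\otimes\overline R$ has Fitting ideal $e\operatorname{Fitt}_R(K/N)$. By Lemma 8.1, the element $\xi=2^{-a}\alpha^S(\mathfrak q)x$ lies in $\overline R$, and $z\otimes\xi=0$ in $Q$ for every $z\in\widetilde N$.

Multiplication by $2^b$ is an $R$-linear map $\overline R\to R$. It induces a map $Q\to P$ that sends $z\otimes\xi$ to $(2^b\xi)z$. Hence $2^b\xi\in R$ annihilates $\widetilde N$, and therefore $N$. ∎

*Proof of Corollary 4.3.* a. For finite $v$, the sum of the groups $(\mathcal O_E/\mathfrak P)^\times$ over $\mathfrak P\mid v$ is isomorphic to $\mathbb Z[G]/\mathfrak a_v$. The tame symbols and the real symbols thus define a map
$$K_2(\mathcal O_E^{S'})\to\bigoplus_{v\in S'}\mathbb Z[G]/\mathfrak a_v .$$
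It is onto, by the localization sequence in $K$-theory and Corollary 3.3 for the set $S_\infty$.

An element $y\in K_2(\mathcal O_E^S)$ has trivial components outside $S$. Hence $K_2(\mathcal O_E^{S'})/\mathbb Z[G]y$ maps onto a quotient of the direct sum by one relation that involves only the generators indexed by $S$. Expanding minors along this relation shows that the Fitting ideal of that quotient lies in $\mathfrak f$. Therefore
$$\operatorname{Fitt}\bigl(K_2(\mathcal O_E^{S'})/\mathbb Z[G]y\bigr)\subseteq\mathfrak f .$$
Now apply Theorem 4.2 to $S'$ and $N=\mathbb Z[G]y$.

b. For finite $v$ we have $\nu_v\mathfrak a_v=\nu_v\varepsilon_v\mathbb Z[G]$, so $U_v\mathfrak a_v\subseteq\varepsilon_v\mathbb Z[G]$. Also $\mathfrak f\subseteq2^{d-1}\prod_{v\in S'\setminus S}\mathfrak a_v$. It follows that
$$2^{1-d}\alpha^S(\mathfrak q)\prod_{v\in S'\setminus S}U_v\subseteq\alpha^{S'}(\mathfrak q)\,\mathfrak f^{-1}$$
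for each $\mathfrak q\notin S$, and part a applies.

c. Let $\tau_1,\dots,\tau_m$ generate $G$, and put $\mathfrak m=(2,\tau_1-1,\dots,\tau_m-1)$. If $\mathrm Nv$ is odd then $\mathfrak a_v\subseteq\mathfrak m$. Since $2\in\mathfrak m$, we get $\mathfrak f\subseteq2^{d-1}\mathfrak m^r$. The relation $(\tau_i-1)^2=-2(\tau_i-1)$ shows that $\mathfrak m^r\subseteq2^{r-m}\mathbb Z[G]$ for $r\ge m$. Apply part a once more. ∎

## IX. Examples

In this section $k=1$. We describe elements of $\mathbb Q_p[G]$ by their character values, with the trivial character first.

**Example 9.1.** Take $E=\mathbb Q(\sqrt5)$, $F=\mathbb Q$, $S=S_\infty$, $p=2$ and $G=\langle\tau\rangle$. Then
$$\theta^S=(-\tfrac1{12},-\tfrac25),\qquad \delta_5=(-24,1),\qquad \nu_5=(2,0),\qquad JR=(8,\tau-1).$$
The ramified prime contributes $\theta^S\delta_5=(2,-\frac25)$, which is twice a unit. So $\mathfrak S^SR=2R$, in agreement with $K_2(\mathcal O_E)\cong\mathbb F_2[G]$. The unramified primes contribute only $J\theta^SU_5R$. This ideal is generated by $2(1+\tau)$ and $2(1-\tau)$, and it has index $2$ in $2R$.

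**Example 9.2.** Take $E=\mathbb Q(\sqrt5,\sqrt{13})$, $F=\mathbb Q$, $S=S_\infty$ and $p=2$, and order the characters by their conductors $1,5,13,65$. Then
$$\theta^S=(-\tfrac1{12},-\tfrac25,-2,-32),\qquad\delta_5=(-24,1,26,1),\qquad\delta_{13}=(-168,170,1,1).$$
By (1), the ideal $\mathfrak S^SR$ is generated by
$$\theta^S\delta_5\delta_{13}=(-336,-68,-52,-32),\qquad \theta^S\delta_5\nu_{13}=(4,-\tfrac45,0,0),$$
$$\theta^S\nu_5\delta_{13}=(28,0,-4,0),\qquad 8\theta^S\nu_5\nu_{13}=(-\tfrac83,0,0,0).$$
The last three are unit multiples of $2\nu_{13}$, $2\nu_5$ and $2\nu_5\nu_{13}$. The character of conductor $65$ identifies $R/(\nu_5,\nu_{13})$ with $\mathbb Z_2$. Hence the 2-part of $\operatorname{Fitt}K_2(\mathcal O_E)$ is generated by $2\nu_5$, $2\nu_{13}$ and $32$.

By (4), the Fitting ideal of $H_S^+$ is generated by $\nu_5$, $\nu_{13}$ and $16$. As $\nu_5$ is not in the square of the maximal ideal, $H_S^+$ is a cyclic module. So $H_S^+\cong\mathbb Z/16$, and the generators of both inertia groups act by $-1$.

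**Example 9.3.** Let $E/\mathbb Q$ be cyclic of prime degree $p\ge5$, unramified at $p$, with $n$ ramified primes. Take $S=S_\infty$. A non-trivial character $\chi$ embeds $R$ in $\mathbb Z_p\times O$, where $O=\mathbb Z_p[\zeta_p]$ has uniformizer $\pi$. The largest ideal of $\mathbb Z_p\times O$ contained in $R$ is $p\mathbb Z_p\times\pi O$. Put $\lambda=L(-1,\overline\chi)$.

Here $JR=R$. For ramified $v$ we have $U_vR=p\mathbb Z_p\times O$ and $\mathfrak a_vR=(v-1)\mathbb Z_p\times\pi O$. Theorem 4.1 and Corollary 4.3a give
$$\operatorname{Fitt}_R\bigl(K_2(\mathcal O_E)\otimes\mathbb Z_p\bigr)=p^n\mathbb Z_p\times\lambda O,\qquad \operatorname{Ann}_R\bigl(K_2(\mathcal O_E)\otimes\mathbb Z_p\bigr)\supseteq p\mathbb Z_p\times\pi^{1-n}\lambda O .$$
The Fitting ideal has index $p^{2n-2}$ in this ideal of annihilators. The latter lies in $R$, so $\pi^n$ divides $\lambda$. If $\pi^n$ divides $\lambda$ exactly, it is the maximal ideal of $R$, and hence the full annihilator.

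**Example 9.4.** For $E=F=\mathbb Q$ and any $S$, the group $K_2(\mathcal O_E^S)$ is the direct sum of the groups $\mathbb Z/\mathfrak a_v$ with $v\in S$. Theorem 2.1 gives its order. Corollary 4.3a, with $\mathfrak q$ varying, gives exactly its exponent.

No such rule can be exact in general. Take $E=F=\mathbb Q(\sqrt{29})$ and $p=3$, so that $\zeta_F(-1)=\frac12$ and $w=24$. Let $S=S_\infty\cup\{v\}$, where $\mathrm Nv=7$ or $\mathrm Nv=103$. In both cases $\theta^SR=JR=\mathfrak a_vR=3\mathbb Z_3$, and the 3-part of $K_2(\mathcal O_F^S)$ has order $9$.

Apply Tate's exact sequence [Ta, Theorem 6.2] to $F(\mu_3)$ and take invariants under $\operatorname{Gal}(F(\mu_3)/F)$. The prime $v$ splits in $F(\mu_3)$, and the prime above $3$ does not. So the 3-rank of $K_2(\mathcal O_F^S)$ exceeds by one the 3-rank of the class group of $\mathbb Q(\sqrt{-87})$ modulo the primes above $3$ and $\mathrm Nv$. That class group is cyclic of order $6$, and the class of the ramified prime above $3$ is killed by $2$.

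The prime $7$ is represented by the form $4x^2+3xy+6y^2$, whose class has order $3$. The primes above $103=4^2+87$ are principal. The 3-part of $K_2(\mathcal O_F^S)$ is therefore $\mathbb Z/9$ in the first case and $(\mathbb Z/3)^2$ in the second. Corollary 4.3a gives the annihilator $9$ in both cases, which is the best possible from these ideals.
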